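\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\BS}{\mathcal{K}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\linspan}{span}

\title{A short proof of exponential scalar mixing for the degenerately forced 2D Navier--Stokes equations}
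\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Cooperman and Rowan that the two-dimensional Navier--Stokes equations, driven by hypoelliptic white noise on finitely many modes, mix passive scalars exponentially fast. We obtain $L^2$ decay of the two-point correlation from Hardy's inequality and a reverse Poincar\'e inequality proved by compactness. The argument uses no Lyapunov exponents, invariant measures, Harris theorem, nonlinear controllability or bounds on the Malliavin matrix.
\end{abstract}

\section{Introduction}

Let $u_t$ solve the stochastically forced Navier--Stokes equations on $\T^2=(\R/2\pi\Z)^2$,
\begin{equation}\label{eq:sns-velocity}
\begin{cases}
\dif u_t=(\nu\Delta u_t-u_t\cdot\nabla u_t-\nabla\Pi_t)\,\dif t+\sum_{k\in F}c_k\nabla^\perp\Delta^{-1}e_k\,\dif W^k_t,\\
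\nabla\cdot u_t=0,
\end{cases}
\end{equation}
starting from a deterministic, divergence-free, mean-zero $u_0\in H^5(\T^2;\R^2)$. Here $\nu>0$ is the viscosity, $\Pi_t$ is the pressure, and $W=(W^k)_{k\in F}$ is a standard Brownian motion in $\R^F$. The function $e_k(x)$ is $\sin(k\cdot x)$ for lexicographically positive $k$ and $\cos(k\cdot x)$ for all other $k$. The coefficients $c_k$ are nonzero, and we fix $c_*$ with $|c_k|+|c_k|^{-1}\le c_*$ for all $k\in F$. All constants may depend on $\nu$, $F$ and $c_*$. The set of forced modes satisfies the condition of Hairer and Mattingly~\cite{HM06}.

\begin{assumption}\label{asmp:modes}
The set $F\subseteq\Z^2\setminus\{0\}$ is finite, is symmetric under $k\mapsto-k$, generates the group $\Z^2$, and does not lie on a circle centered at the origin.
\end{assumption}

We give a new proof of the following result of Cooperman and Rowan~\cite[Theorem~1.2]{CR24}.

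\begin{theorem}[Exponential scalar mixing]\label{thm:main}
Under Assumption~\ref{asmp:modes}, for every $p>0$ there is a constant $C=C(p)>0$ with the following property. Given $u_0$ as above and a mean-zero $\varphi_0\in L^2(\T^2)$, there is a random variable $K=K(p,\varphi_0,u_0)>0$ with $\E K^p\le C$ such that the solution of
\[
\dot\varphi_t+u_t\cdot\nabla\varphi_t=0
\]
almost surely satisfies, for all $t\ge0$,
\begin{equation}\label{eq:main}
\|\varphi_t\|_{H^{-1}}\le Ke^{-t/C}\big(1+\|u_0\|_{H^1}^{1/p}\big)\|\varphi_0\|_{L^2}.
\end{equation}
\end{theorem}

Apart from textbook analysis and probability, the only input is the classical pathwise well-posedness of~\eqref{eq:sns-velocity}, recalled in Subsection~\ref{ss:setting}. One step is by contradiction, so the rate in~\eqref{eq:main} is not explicit.

\subsection{Background}

Dolgopyat, Kaloshin and Koralov~\cite{DKK04} derived almost sure mixing for stochastic flows from ergodic properties of the motion of two particles. Bedrossian, Blumenthal and Punshon-Smith~\cite{BBPS22a,BBPS22b} carried this program over to the Navier--Stokes equations with noise on all high modes. With finitely many forced modes, even the ergodicity of the velocity is delicate. It was proved by Hairer and Mattingly~\cite{HM06,HM11a}, building on the Malliavin calculus of Mattingly and Pardoux~\cite{MP06}.

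The proof of Theorem~\ref{thm:main} in~\cite{CR24}, the only earlier one that we know, joins these two theories. Tail bounds for the Malliavin matrix give gradient estimates for several Lagrangian processes. Furstenberg's criterion then gives a positive Lyapunov exponent, which yields a drift condition near the diagonal for the two-particle motion. Explicit controls and the weak Harris theorem of~\cite{HMS11} complete the argument. The later works~\cite{BFPS24,DD25,ACF26} study mixing in negative Sobolev spaces, and their general theorems take an expansion or mixing property as a hypothesis.

The work closest in spirit to ours is that of Navarro-Fern\'andez and Seis~\cite{NS25} on a cellular flow whose center performs a Brownian motion. There the two-point correlation solves an explicit equation on $\T^6$. Applying Villani's hypocoercivity method~\cite{Vil09}, they show that it decays in an $H^1$ norm which degenerates on the diagonal. For transport noise, Luo, Tang and Zhao~\cite{LTZ24} deduce mixing from a Poincar\'e-type inequality in Fourier space. We take from~\cite{NS25} the idea of closing an $L^2$ estimate with a degenerate gradient norm. Their commutator computations rely on the velocity being finite dimensional, and we use a probabilistic inequality in their place.

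\subsection{Sketch of the main contributions}

The two-point correlation $G_n$ at time $n$ is a function of the initial vorticity and of two points $x,y\in\T^2$. Let $a_n$ and $b_n$ be the squared $L^2(\dif x\,\dif y)$ norms of $G_n$ and of its derivative, and let $P$ be the time-one Markov operator of the vorticity. Up to a weight in the vorticity, the proof consists of the two inequalities
\begin{equation}\label{eq:sketch}
b_{n+1}\le C(Pa_n-a_{n+1})+\tfrac12Pb_n\qquad\text{and}\qquad a_n\le Cb_n,
\end{equation}
which force $Ca_n+\frac12b_n$ to decay geometrically. There are three sources of simplification.

The first is to keep a variance in the smoothing estimate, as in the reverse Poincar\'e inequalities of Bakry--\'Emery theory~\cite{BGL14}. Since the flow preserves area, this variance integrates to exactly $Pa_n-a_{n+1}$. The second inequality in~\eqref{eq:sketch} is Hardy's inequality in $y$, and it holds for each vorticity separately. We therefore never need to know that the velocity forgets its initial state or that nearby particles separate. Section~\ref{s:decay} takes the place of~\cite[Sections~3, 4 and Appendix~B]{CR24}.

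The second is to linearize the whole flow map, not the motion of particular particles. A variation of an area-preserving flow is described by a stream function, which solves a forced transport equation. The resulting linear system does not involve $x$ or $y$, so estimates for it are automatically uniform up to the diagonal. No tangent, projective or Jacobian process appears.

The third is to prove the smoothing estimate by weak compactness, in the manner of Ehrling's lemma. This requires only that the derivative with respect to the noise have dense range almost surely. We construct no control, and so need no quantitative Norris lemma, Skorokhod integral estimate or second variation.

Several other ingredients are borrowed. Proving a gradient bound with a small remainder through Gaussian integration by parts is the idea of~\cite{HM06}. The reduction to the $L^2$ norm of the correlation, and the use of a unit-time estimate with the correct scaling at the diagonal together with a super-Lyapunov function, come from~\cite{CR24}. The dense range argument is the induction of~\cite{MP06,HM11a}, in the qualitative form used by Kuksin, Nersesyan and Shirikyan~\cite{KNS20}. Compactness is also used to make Malliavin nondegeneracy uniform by Punshon-Smith and Rosati~\cite{PR26}.

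\section{Overview and notation}

\subsection{Setting and notation}\label{ss:setting}

From now on $H^s$ is the Sobolev space of mean-zero functions on $\T^2$, with norm $\|f\|_s:=\|(-\Delta)^{s/2}f\|_{L^2}$. We write $|x-y|$ for distance on the torus, $k^\perp=(-k_2,k_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. Set
\[
\BS:=\nabla^\perp\Delta^{-1},\qquad B(f,g):=\BS f\cdot\nabla g+\BS g\cdot\nabla f,\qquad Qa:=\sum_{k\in F}c_ka^ke_k\quad(a\in\R^F).
\]
The vorticity $\omega_t=\nabla^\perp\cdot u_t$ satisfies $u_t=\BS\omega_t$, and~\eqref{eq:sns-velocity} becomes
\begin{equation}\label{eq:sns}
\omega_t=v_t+QW_t,\qquad \dot v_t=\nu\Delta\omega_t-u_t\cdot\nabla\omega_t,\qquad v_0=\omega_0\in H^4.
\end{equation}
We use the following classical facts; see~\cite[Chapter~2]{KS12} for this theory. For every continuous path $W$ with $W_0=0$, equation~\eqref{eq:sns} has a unique solution $\omega\in C([0,T];H^4)\cap L^2(0,T;H^5)$ for each $T$, and it is smooth in space for $t>0$. The solution is a $C^1$ function of $(\omega_0,W)$, and its derivative solves the linearized equation. In particular $\omega_t$ is a Markov process for the Brownian filtration $(\F_t)$, and we put $Pf(\omega_0):=\E f(\omega_1)$.

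Let $\Phi_t$ be the flow of $u_t$. It preserves area, and $\varphi_t\circ\Phi_t=\varphi_0$. For $z=(x,y)\in\T^4$ we write $\Phi_tz=(\Phi_tx,\Phi_ty)$.

\begin{definition}[The linearized system]
Let $\X$ be the Hilbert space $H^2\times H^4$ and let
\[
\X_0:=H^2\times\linspan\{e_k:0<|k|\le3\}\subseteq\X.
\]
For $h\in L^2([0,1];\R^F)$, extended by zero to $t>1$, consider
\begin{equation}\label{eq:linearized}
\begin{cases}
\dot\xi_t=\nu\Delta\xi_t-B(\omega_t,\xi_t)+Qh_t,\\
\dot\zeta_t=\Delta^{-1}\xi_t-u_t\cdot\nabla\zeta_t.
\end{cases}
\end{equation}
Let $J_{s,t}\colon\X\to\X$ be the solution operator from time $s$ to time $t$ when $h=0$, and set
\[
J:=J_{0,1},\qquad Ah:=\int_0^1J_{t,1}(Qh_t,0)\,\dif t.
\]
The solution with $(\xi_0,\zeta_0)=\alpha$ then has $(\xi_1,\zeta_1)=J\alpha+Ah$. Norms without a subscript are those of $\X$, of $\X^*$, or of operators on $\X$.
\end{definition}

For each path $W$, the norms $\|J_{s,t}\|$ are locally bounded in $s\le t$; see Lemma~\ref{lem:pathwise}. The role of $\zeta$ is explained by the identity $\nabla^\perp(u\cdot\nabla\zeta)=u\cdot\nabla\nabla^\perp\zeta-\nabla^\perp\zeta\cdot\nabla u$, valid when $\nabla\cdot u=0$. It shows that
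\begin{equation}\label{eq:variation}
\tau_t:=\nabla^\perp\zeta_t(\Phi_tx)\qquad\text{solves}\qquad\dot\tau_t=\tau_t\cdot\nabla u_t(\Phi_tx)+\BS\xi_t(\Phi_tx).
\end{equation}
This is the equation for the variation of the trajectory $\Phi_tx$ when the vorticity is varied by $\xi$.

\subsection{\textit{A priori} estimates and a super-Lyapunov function}

As in~\cite{BBPS22b}, we use a weight of the form
\[
V(\omega):=(1+\|\omega\|_4)^5e^{\eta\|\omega\|_0^2}\ge1.
\]
The next proposition collects the consequences of energy estimates that we need. It does not use hypoellipticity, and is proved in Appendix~\ref{s:apriori}.

\begin{proposition}\label{prop:apriori}
There are $\eta>0$ and $\theta\in(0,1)$ such that the following hold for all $\omega_0\in H^4$.
\begin{enumerate}
\item[(a)] $\E\big[V(\omega_1)(1+\|J\|^2)\big]\le CV(\omega_0)^\theta$.
\item[(b)] For every $a\ge0$ and every integer $n\ge0$,
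\[
\E\Big[V(\omega_{n+1})\exp\Big(a\int_n^{n+1}\|\nabla u_t\|_{L^\infty}\,\dif t\Big)\Big]\le C(a)\exp\big(\eta e^{-\nu n}\|\omega_0\|_0^2\big).
\]
\item[(c)] Suppose that $\omega_0^i\rightharpoonup\omega_0$ weakly in $H^4$, that $\alpha^i\rightharpoonup\alpha$ weakly in $\X_0$, and that $c_k^i\to c_k$ with $|c_k^i|+|c_k^i|^{-1}\le c_*$. Let $\omega^i,J^i,A^i$ be defined from these data, all with the same Brownian motion. Then for each $h\in L^2([0,1];\R^F)$,
\[
V(\omega_1^i)^{1/2}(J^i\alpha^i+A^ih)\longrightarrow V(\omega_1)^{1/2}(J\alpha+Ah)\quad\text{strongly in }L^2(\Omega;\X).
\]
\end{enumerate}
\end{proposition}

Iterating (a) with the Markov property gives the crude bound
\begin{equation}\label{eq:crude}
\E\|J_{0,n}\|^2\le\E\big[V(\omega_n)\|J_{0,n}\|^2\big]\le C^nV(\omega_0).
\end{equation}

\subsection{Reduction to decay of the two-point correlation}

\begin{definition}[The two-point correlation]
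For $z=(x,y)\in\T^4$ and integers $n\ge0$, let
\[
G(z):=\frac1{4\pi^2}\sum_{k\in\Z^2\setminus\{0\}}\frac{e^{ik\cdot(x-y)}}{|k|^4},\qquad G_n(\omega_0,z):=\E\,G(\Phi_nz).
\]
\end{definition}

The function $G$ is the kernel of $\Delta^{-2}$, and it is $C^1$ because $\sum|k|^{-3}<\infty$. Proposition~\ref{prop:apriori}(b) and H\"older's inequality give $\E\|\nabla\Phi_n\|_{L^\infty}<\infty$. Hence $G_n(\omega_0,\cdot)$ is $C^1$ and may be differentiated under the expectation. Since $\Phi_n$ preserves area,
\begin{equation}\label{eq:mean-zero}
\int_{\T^2}G_n(\omega_0,x,y)\,\dif y=0\qquad\text{for all }\omega_0\text{ and }x.
\end{equation}

\begin{proposition}[Decay of the correlation implies scalar mixing]\label{prop:reduction}
Suppose there are $C>0$ and $\lambda\in(0,1)$ such that
\begin{equation}\label{eq:decay}
\int_{\T^4}G_n(\omega_0,z)^2\,\dif z\le C\lambda^nV(\omega_0)\qquad\text{for all }n\ge0\text{ and }\omega_0\in H^4.
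\end{equation}
Then Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{proof}
We argue as in~\cite[Proposition~2.7]{CR24}. We may assume $\|\varphi_0\|_0=1$, so that $\|\varphi_t\|_{-1}\le\|\varphi_t\|_0=1$ for all $t$. Let
\[
n_0:=1+\big\lceil2\nu^{-1}\log(1+\|\omega_0\|_0)\big\rceil.
\]
For $n\ge n_0-1$, the right side of Proposition~\ref{prop:apriori}(b) is bounded independently of $\omega_0$. For $n\ge n_0$, a change of variables, the Markov property and Cauchy--Schwarz give
\begin{align*}
\E\|\varphi_n\|_{-2}^2&=\E\iint\varphi_{n_0}(x)\varphi_{n_0}(y)G_{n-n_0}(\omega_{n_0},x,y)\,\dif x\,\dif y\\
&\le C\lambda^{(n-n_0)/2}\,\E V(\omega_{n_0})^{1/2}\le C\lambda^{(n-n_0)/2}.
\end{align*}
Composition with an area-preserving diffeomorphism increases the $H^1$ norm by at most its Lipschitz constant. By duality and interpolation,
\[
M_n:=\sup_{n\le t\le n+1}\|\varphi_t\|_{-1}\le\|\varphi_n\|_{-2}^{1/2}\exp\Big(\int_n^{n+1}\|\nabla u_t\|_{L^\infty}\,\dif t\Big).
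\]
H\"older's inequality and Proposition~\ref{prop:apriori}(b) now yield $\E M_n\le C\lambda^{(n-n_0)/8}$ for $n\ge n_0$. Since $M_n\le1$, there is $c=c(p)>0$ such that for all $n\ge0$,
\[
\E M_n^p\le(\E M_n)^{\min(p,1)}\le C\min\big(1,e^{-c(n-n_0)}\big).
\]
With $\rho:=\min(c,\nu)/2$, it follows that
\[
\E\sup_{t\ge0}e^{\rho t}\|\varphi_t\|_{-1}^p\le\sum_{n\ge0}e^{\rho(n+1)}\E M_n^p\le C(p)e^{\rho n_0}\le C(p)(1+\|u_0\|_{H^1}).
\]
The theorem holds with $K:=(1+\|u_0\|_{H^1}^{1/p})^{-1}\sup_{t\ge0}e^{\rho t/p}\|\varphi_t\|_{-1}$.
\end{proof}

\subsection{A smoothing estimate with a variance}

A stream function $\zeta\in H^4\subseteq C^2$ acts on functions of $z=(x,y)$ through the vector field
\[
X_\zeta:=\nabla^\perp\zeta(x)\cdot\nabla_x+\nabla^\perp\zeta(y)\cdot\nabla_y.
\]

\begin{definition}[The derivative of the correlation]
Define $G_n'(\omega_0,z)\in\X^*$ by
\[
G_n'(\omega_0,z)\alpha:=\E\big[(X_{\zeta_n}G)(\Phi_nz)\big],\qquad\text{where }(\xi_n,\zeta_n)=J_{0,n}\alpha.
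\]
\end{definition}

We only use this formula, so differentiability of $G_n$ in $\omega_0$ need not be checked. By~\eqref{eq:crude},
\begin{equation}\label{eq:Gprime-finite}
\|G_n'(\omega_0,z)\|^2\le C^{n+1}V(\omega_0).
\end{equation}
If $\alpha=(0,\zeta)$, then $\xi_t\equiv0$, and~\eqref{eq:variation} says that $\nabla^\perp\zeta_n$ is the pushforward of $\nabla^\perp\zeta$ by $\Phi_n$. The chain rule gives
\begin{equation}\label{eq:Gprime-spatial}
G_n'(\omega_0,z)(0,\zeta)=X_\zeta G_n(\omega_0,z).
\end{equation}

The following is our counterpart of~\cite[Lemma~4.6]{CR24}. It is the only step that uses Assumption~\ref{asmp:modes}, and we prove it in Section~\ref{s:smoothing}.

\begin{proposition}[Reverse Poincar\'e inequality]\label{prop:smoothing}
For every $\gamma>0$ there is $C(\gamma)>0$ such that for all $n\ge0$, $\omega_0\in H^4$, $z\in\T^4$ and $\alpha\in\X_0$ with $\|\alpha\|\le1$,
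\[
\frac{|G_{n+1}'(\omega_0,z)\alpha|^2}{V(\omega_0)}\le C(\gamma)\Var\big[G_n(\omega_1,\Phi_1z)\big]+\gamma\,\E\frac{\|G_n'(\omega_1,\Phi_1z)\|^2}{V(\omega_1)}.
\]
\end{proposition}

\section{Exponential decay of the two-point correlation}\label{s:decay}

In this section we deduce~\eqref{eq:decay} from Proposition~\ref{prop:smoothing} and two calculus lemmas. The first shows that finitely many of the fields $X_\zeta$ control all the others, uniformly up to the diagonal.

\begin{lemma}\label{lem:finite-modes}
If $g\in C^1(\T^4)$, $z=(x,y)\in\T^4$ and $\|\zeta\|_4\le1$, then
\[
|X_\zeta g(z)|+|x-y|\,|\nabla_yg(z)|\le C\max_{0<|k|\le3}|X_{e_k}g(z)|.
\]
\end{lemma}

\begin{proof}
Let $N$ be the maximum on the right. Put $a=\nabla_xg(z)$, $b=\nabla_yg(z)$ and $r=y-x$, and let
\[
\mu_k:=k^\perp\cdot a+e^{ik\cdot r}k^\perp\cdot b,\qquad s_k:=e^{ik\cdot r}-1.
\]
Up to a factor of modulus one, $\mu_k$ is the derivative of $g$ along the field with stream function $e^{ik\cdot x}$. So $|\mu_k|\le2N$ for $0<|k|\le3$. The identities
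\[
e^{ik\cdot r}s_k\,k^\perp\cdot b=\tfrac12\mu_{2k}-\mu_k,\qquad k^\perp\cdot(a+b)=\mu_k-s_k\,k^\perp\cdot b
\]
show that $|s_k|\,|k^\perp\cdot b|+|k^\perp\cdot(a+b)|\le CN$ for $k\in\{(1,0),(0,1),(1,1)\}$. In particular $|a+b|\le CN$.

The largest of these three numbers $|s_k|$ is at least $C^{-1}|x-y|$, and by the triangle inequality it is at most the sum of the other two. Hence two of them are at least $(2C)^{-1}|x-y|$. Any two of the three wavevectors are linearly independent, so $|x-y|\,|b|\le CN$. Finally, since $H^4\subseteq C^2$,
\[
|X_\zeta g(z)|=\big|\nabla^\perp\zeta(x)\cdot(a+b)+(\nabla^\perp\zeta(y)-\nabla^\perp\zeta(x))\cdot b\big|\le C\big(|a+b|+|x-y|\,|b|\big)\le CN.\qedhere
\]
\end{proof}

The second lemma shows that the factor $|x-y|$ does no harm in $L^2$.

\begin{lemma}[Hardy--Poincar\'e inequality]\label{lem:hardy}
If $g\in C^1(\T^2)$ has mean zero and $x\in\T^2$, then
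\[
\int g(y)^2\,\dif y\le C\int|x-y|^2|\nabla g(y)|^2\,\dif y.
\]
\end{lemma}

\begin{proof}
Take $x=0$. Let $U=\{y\in\T^2:|y|>1\}$, and let $f$ be $g$ minus its average over $U$. Fix a smooth vector field $\beta$ on $\T^2$ with $\beta(y)=y/2$ for $|y|\le1$. Then $\nabla\cdot\beta=1$ off $U$ and $|\beta(y)|\le C|y|$, so
\[
\int f^2=\int_U(1-\nabla\cdot\beta)f^2-2\int f\,\beta\cdot\nabla g\le C\int_Uf^2+\frac12\int f^2+C\int|y|^2|\nabla g|^2.
\]
The Poincar\'e inequality on the smooth connected domain $U$ gives $\int_Uf^2\le C\int_U|\nabla g|^2\le C\int|y|^2|\nabla g|^2$. As $g$ has mean zero, $\int g^2\le\int f^2$, and the lemma follows.
\end{proof}

\begin{theorem}[Decay of the two-point correlation]\label{thm:decay}
The estimate~\eqref{eq:decay} holds for some $C>0$ and $\lambda\in(0,1)$.
\end{theorem}

\begin{proof}
Define
\[
a_n(\omega):=\int_{\T^4}G_n(\omega,z)^2\,\dif z,\qquad b_n(\omega):=\frac1{V(\omega)}\int_{\T^4}\|G_n'(\omega,z)\|^2\,\dif z.
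\]
For each $n$ these are bounded functions of $\omega$, by~\eqref{eq:Gprime-finite}.

\textbf{Step 1 (the two inequalities).}
By~\eqref{eq:Gprime-spatial} and Lemma~\ref{lem:finite-modes}, there is an absolute constant $C_0$ such that
\begin{equation}\label{eq:restriction}
\|G_n'(\omega,z)\|+|x-y|\,|\nabla_yG_n(\omega,z)|\le C_0\sup_{\alpha\in\X_0,\ \|\alpha\|\le1}|G_n'(\omega,z)\alpha|.
\end{equation}
The Markov property gives $\E G_n(\omega_1,\Phi_1z)=G_{n+1}(\omega_0,z)$. For every realization of the noise, $z\mapsto\Phi_1z$ preserves Lebesgue measure. Therefore
\[
\int_{\T^4}\Var\big[G_n(\omega_1,\Phi_1z)\big]\,\dif z=Pa_n(\omega_0)-a_{n+1}(\omega_0).
\]
Apply Proposition~\ref{prop:smoothing} with $\gamma=(2C_0^2)^{-1}$, take the supremum over $\alpha$, use~\eqref{eq:restriction}, and integrate in $z$. The result is
\begin{equation}\label{eq:first}
b_{n+1}\le C_1(Pa_n-a_{n+1})+\tfrac12Pb_n.
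\end{equation}
By~\eqref{eq:mean-zero} we may apply Lemma~\ref{lem:hardy} to $G_n(\omega,x,\cdot)$. Integrating in $x$ and using~\eqref{eq:restriction} again gives
\begin{equation}\label{eq:second}
a_n\le CVb_n.
\end{equation}

\textbf{Step 2 (iteration).}
Let $E_n:=C_1a_n+\frac12b_n$. Then~\eqref{eq:first} reads $E_{n+1}+\frac12b_{n+1}\le PE_n$, while~\eqref{eq:second} gives $\frac12b_{n+1}\ge cE_{n+1}/V$ for some $c>0$. Thus
\begin{equation}\label{eq:recursion}
(1+c/V)E_{n+1}\le PE_n.
\end{equation}
We compare $E_n$ with $M+V$ for a large constant $M$, a device from~\cite{HM11b}. Proposition~\ref{prop:apriori}(a) implies $PV\le\frac12V+C_2$. Take $M:=(C_2+1)^2/c$, so that $\frac14V+cM/V\ge\sqrt{cM}=C_2+1$. Then
\[
P(M+V)\le M+C_2+\tfrac12V,\qquad(1+c/V)(M+V)\ge M+C_2+1+\tfrac34V.
\]
Hence $P(M+V)\le\lambda(1+c/V)(M+V)$ with $\lambda:=\max\big(\frac23,\frac{M+C_2}{M+C_2+1}\big)<1$. Since $E_0\le C$, induction with~\eqref{eq:recursion} gives $E_n\le C\lambda^n(M+V)$, which implies~\eqref{eq:decay}.
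\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:decay} verifies the hypothesis of Proposition~\ref{prop:reduction}.
\end{proof}

\section{Compactness and the smoothing estimate}\label{s:smoothing}

It remains to prove Proposition~\ref{prop:smoothing}. We first show that $A$ has dense range. We then show that the variance controls derivatives along that range in a weak sense, and conclude by taking a weak limit.

\subsection{Dense range}

The first lemma is due to Hairer and Mattingly~\cite[Corollary~4.5]{HM06}. We include a proof for completeness.

\begin{lemma}\label{lem:lattice}
Let $F\subseteq S\subseteq\Z^2\setminus\{0\}$. Suppose that $k+j\in S$ whenever $k\in S$ and $j\in F$ are not parallel and $|k|\ne|j|$. Then $S=\Z^2\setminus\{0\}$.
\end{lemma}

\begin{proof}
By Assumption~\ref{asmp:modes} there are nonparallel $a,b\in F$ with $|a|\ne|b|$ and $a\cdot b\ge0$. By induction $a+nb\in S$ for all $n\ge0$, so $S$ is unbounded.

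Let $k\in S$ with $|k|>3\max_{j\in F}|j|$. Then $k+j\in S$ for every $j\in F$. Indeed, if $j$ is parallel to $k$, choose $j'\in F$ not parallel to $j$ and add $j'$, $j$ and $-j'$ in turn. The four unit vectors of $\Z^2$ are sums of elements of $F$, so outside a large square $S$ is closed under nearest-neighbor steps. Thus $S$ omits only finitely many points.

If $S$ omits a nonzero point, let $k$ be a longest one, and choose $j\in F$ not parallel to $k$ with $k\cdot j\ge0$. Then $k+j$ is longer than both $k$ and $j$. So $k+j\in S$, and adding $-j$ gives $k\in S$, a contradiction.
\end{proof}

In place of a Norris lemma we use the following version of the observability property of~\cite{KNS20}. Let $I:=[\frac12,1]$.

\begin{lemma}\label{lem:rough}
Almost every path $W$ has the following property: if $a\colon I\to\mathbb{C}^F$ and $t\mapsto\sum_{j\in F}a^j_tW^j_t$ are both Lipschitz on $I$, then $a\equiv0$.
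\end{lemma}

\begin{proof}
Fix $t$ and an open ball $O\subseteq\R^F$. The event that $\sqrt m\,(W_{t+1/m}-W_t)\in O$ for infinitely many integers $m$ has probability at least $\P(W_1\in O)>0$. By Blumenthal's zero-one law it has probability one. So almost surely, for every rational $t\in[\frac12,1)$ and every $j\in F$, the vector $s^{-1/2}(W_{t+s}-W_t)$ tends to the $j$th coordinate vector along some sequence $s\downarrow0$. For $a$ as in the statement, along this sequence
\[
0=\lim s^{-1/2}(a_{t+s}\cdot W_{t+s}-a_t\cdot W_t)=\lim s^{-1/2}a_t\cdot(W_{t+s}-W_t)=a^j_t.
\]
By continuity $a\equiv0$.
\end{proof}

\begin{proposition}[Dense range]\label{prop:dense}
For every $\omega_0\in H^4$, the range of $A$ is almost surely dense in $\X$.
\end{proposition}

\begin{proof}
Fix a path $W$ as in Lemma~\ref{lem:rough}, and let $\ell\in\X^*$ vanish on the range of $A$. We must show that $\ell=0$. Put $\ell_t:=\ell\circ J_{t,1}$ and write $\ell_t(\xi,\zeta)=\ell^1_t(\xi)+\ell^2_t(\zeta)$. We extend linear and bilinear maps to complex-valued functions.

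Let $L_t(\xi,\zeta)$ be the right side of~\eqref{eq:linearized} with $h=0$. The operator $L_t\colon H^4\times H^5\to\X$ is bounded and depends continuously on $t$. Duhamel's formula, applied to a constant path $\alpha\in H^4\times H^5$, gives $J_{s,1}\alpha=\alpha+\int_s^1J_{t,1}L_t\alpha\,\dif t$. Hence
\begin{equation}\label{eq:backward}
\ell_s(\alpha)=\ell(\alpha)+\int_s^1\ell_t(L_t\alpha)\,\dif t.
\end{equation}
So $t\mapsto\ell_t$ is bounded in $\X^*$ and Lipschitz in $(H^4\times H^5)^*$. It is therefore weakly continuous in $\X^*$, and the integrand in~\eqref{eq:backward} is continuous.

Write $f_k(x)=e^{ik\cdot x}$, and let $S$ be the set of $k\ne0$ such that $\ell^1_t(f_k)=0$ for all $t\in I$. We have $\int_0^1\ell^1_t(Qh_t)\,\dif t=\ell(Ah)=0$ for all $h$. Since $F=-F$ and the $c_k$ are nonzero, this gives $F\subseteq S$.

Let $k\in S$. Differentiating~\eqref{eq:backward} with $\alpha=(f_k,0)$ and substituting $\omega_t=v_t+QW_t$, we find
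\begin{equation}\label{eq:bracket}
\sum_{j\in F}c_j\,\ell^1_t\big(B(e_j,f_k)\big)W^j_t=\ell^1_t\big(\nu\Delta f_k-B(v_t,f_k)\big)+\ell^2_t(\Delta^{-1}f_k),\qquad t\in I.
\end{equation}
On $I$, the path $v_t$ is bounded in $H^5$ by Lemma~\ref{lem:pathwise}, and hence Lipschitz in $H^3$ by~\eqref{eq:sns}. So $B(v_t,f_k)$ is bounded in $H^4$ and Lipschitz in $H^2$. Since $\ell_t^1$ is Lipschitz in $(H^4)^*$ and bounded in $(H^2)^*$, the right side of~\eqref{eq:bracket} is Lipschitz. So are the coefficients of $W^j_t$ on the left, and by Lemma~\ref{lem:rough} they vanish. Using $F=-F$ again, we get $\ell^1_t(B(f_j,f_k))=0$ for all $j\in F$ and $t\in I$. Now
\[
B(f_j,f_k)=(j^\perp\cdot k)\big(|j|^{-2}-|k|^{-2}\big)f_{j+k},
\]
so $S$ satisfies the hypothesis of Lemma~\ref{lem:lattice}. Thus $S=\Z^2\setminus\{0\}$ and $\ell^1_t=0$ on $I$. Equation~\eqref{eq:bracket} now says that $\ell^2_t(f_k)=0$ for all $k\ne0$. Taking $t=1$ gives $\ell=0$.
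\end{proof}

\subsection{Integration by parts}

Given $n$, $\omega_0$ and $z$, introduce the $\F_1$-measurable random variables
\[
Z:=G_n(\omega_1,\Phi_1z)\in\R,\qquad Y:=G_n'(\omega_1,\Phi_1z)\in\X^*.
\]
By a \emph{test variable} we mean $g=\chi(W_{t_1},\dots,W_{t_m})$, where $t_1,\dots,t_m\in[0,1]$ and $\chi$ is $C^1$ and bounded with bounded gradient. An integrable $\F_1$-measurable random variable orthogonal to all test variables vanishes almost surely.

\begin{lemma}\label{lem:ibp}
For $\alpha\in\X_0$ we have $G_{n+1}'(\omega_0,z)\alpha=\E[Y(J\alpha)]$. For every test variable $g$ and every $h\in L^2([0,1];\R^F)$,
\begin{equation}\label{eq:ibp}
\big|\E[g\,Y(Ah)]\big|\le C(g,h)\sqrt{\Var Z},
\end{equation}
where the constant depends only on $g$ and $h$.
\end{lemma}

\begin{proof}
Let $(\xi_t,\zeta_t)$ solve~\eqref{eq:linearized} with initial value $\alpha$ and forcing $h$, and set
\[
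R:=G(\Phi_{n+1}z),\qquad R':=(X_{\zeta_{n+1}}G)(\Phi_{n+1}z).
\]
The variable $R$ is bounded. Since $(\xi_{n+1},\zeta_{n+1})=J_{1,n+1}(J\alpha+Ah)$, the variable $R'$ is square integrable by~\eqref{eq:crude} and Proposition~\ref{prop:apriori}(c). The increments of $W$ after time $1$ are independent of $\F_1$, so
\[
\E[R\mid\F_1]=Z,\qquad\E[R'\mid\F_1]=Y(J\alpha+Ah).
\]
Taking $h=0$ proves the first claim.

Now take $\alpha=0$ and, without loss of generality, $\|h\|_{L^2}=1$. Let $\partial_h$ denote the derivative with respect to the path $W$ in the direction $\int_0^\cdot h_s\,\dif s$. Then $\partial_h\omega_t=\xi_t$, so~\eqref{eq:variation} gives $\partial_h(\Phi_tx)=\nabla^\perp\zeta_t(\Phi_tx)$, and hence $\partial_hR=R'$. The standard Gaussian $N:=\int_0^1h_t\cdot\dif W_t$ is independent of the path $W-N\int_0^\cdot h_s\,\dif s$. Conditioning on that path and integrating by parts in the single variable $N$ gives $\E\,\partial_h(gR)=\E[gRN]$. Therefore, with $g^*:=gN-\partial_hg\in L^2(\Omega,\F_1)$,
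\[
\E[g\,Y(Ah)]=\E[gR']=\E[g^*R]=\E[g^*Z].
\]
The same integration by parts with $1$ in place of $R$ shows that $\E g^*=0$. So we may replace $Z$ by $Z-\E Z$, and Cauchy--Schwarz gives~\eqref{eq:ibp}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:smoothing}}

\begin{proof}
Suppose the estimate fails for some $\gamma>0$. Then for each integer $i\ge1$ it fails with $C(\gamma)=i$, for some $n^i$, $\omega_0^i$, $z^i$, $\alpha^i$ and some coefficients with $|c^i_k|+|c_k^i|^{-1}\le c_*$. Let $Y^i$ and $Z^i$ be the corresponding random variables. By Lemma~\ref{lem:ibp},
\begin{equation}\label{eq:failure}
\frac{|\E[Y^i(J^i\alpha^i)]|^2}{V(\omega_0^i)}>i\Var Z^i+\gamma\,\E\frac{\|Y^i\|^2}{V(\omega_1^i)}.
\end{equation}
The last expectation is finite by~\eqref{eq:Gprime-finite}, and it is nonzero because the inequality is strict. Multiplying $Y^i$ and $Z^i$ by a common positive number preserves~\eqref{eq:ibp} and~\eqref{eq:failure}. So we may assume that
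\[
\widetilde Y^i:=V(\omega_1^i)^{-1/2}Y^i\quad\text{has norm one in the Hilbert space }L^2(\Omega,\F_1;\X^*).
\]
By Cauchy--Schwarz and Proposition~\ref{prop:apriori}(a), the left side of~\eqref{eq:failure} is at most $CV(\omega_0^i)^{\theta-1}$. Thus
\[
i\Var Z^i+\gamma\le CV(\omega_0^i)^{\theta-1}\le C.
\]
It follows that $\Var Z^i\to0$ and that $\omega_0^i$ is bounded in $H^4$. Pass to a subsequence along which
\[
c^i_k\to c_k\ne0,\qquad\omega_0^i\rightharpoonup\omega_0\text{ in }H^4,\qquad\alpha^i\rightharpoonup\alpha\text{ in }\X_0,\qquad\widetilde Y^i\rightharpoonup\widetilde Y\text{ in }L^2(\Omega,\F_1;\X^*).
\]
Let $\omega_1$, $J$ and $A$ correspond to the limiting data, and put $Y^\infty:=V(\omega_1)^{1/2}\widetilde Y$. We pair the weak convergence of $\widetilde Y^i$ with the strong convergence in Proposition~\ref{prop:apriori}(c). This gives, for every test variable $g$ and every $h$,
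\[
\E[g\,Y^i(A^ih)]\to\E[g\,Y^\infty(Ah)],\qquad\E[Y^i(J^i\alpha^i)]\to\E[Y^\infty(J\alpha)].
\]
The first limit is zero by~\eqref{eq:ibp}, since $\Var Z^i\to0$. Hence $Y^\infty(Ah)=0$ almost surely for each $h$. Letting $h$ run through a countable dense set, we see that almost surely $Y^\infty$ vanishes on the range of $A$. By Proposition~\ref{prop:dense}, $Y^\infty=0$, so the second limit is zero as well. But~\eqref{eq:failure} and $V\ge1$ give $|\E[Y^i(J^i\alpha^i)]|^2>\gamma$ for every $i$, a contradiction.
\end{proof}

\appendix
\section{\textit{A priori} bounds}\label{s:apriori}

Here we prove Proposition~\ref{prop:apriori}. The estimates are standard, and versions of them appear in~\cite{HM06,KS12,CR24}. We begin with the only probabilistic one.

\begin{lemma}\label{lem:exp}
There is $\eta_0>0$ such that for all $0<\sigma\le\eta_0$ and $t\ge0$,
\[
\E\exp\Big(\sigma\|\omega_t\|_0^2+\frac{\nu\sigma}2\int_0^te^{-\nu(t-s)}\|\omega_s\|_1^2\,\dif s\Big)\le2\exp\big(\sigma e^{-\nu t}\|\omega_0\|_0^2\big).
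\]
\end{lemma}

\begin{proof}
Let $\Sigma:=2\pi^2|F|c_*^2\ge\sum_kc_k^2\|e_k\|_0^2$ and $\eta_0:=\nu/(4\Sigma)$. Put $\rho_s:=\sigma e^{-\nu(t-s)}$ and $N_s:=2\int_0^s\rho_r\langle\omega_r,Q\,\dif W_r\rangle_{L^2}$ for $s\le t$. Then $\frac12\dif\langle N\rangle_s\le2\Sigma\rho_s^2\|\omega_s\|_0^2\,\dif s\le\frac\nu2\rho_s\|\omega_s\|_1^2\,\dif s$. It\^o's formula and $\|\omega\|_0\le\|\omega\|_1$ give
\[
\dif\big(\rho_s\|\omega_s\|_0^2\big)+\tfrac\nu2\rho_s\|\omega_s\|_1^2\,\dif s\le\Sigma\rho_s\,\dif s+\dif N_s-\tfrac12\dif\langle N\rangle_s.
\]
Integrate and exponentiate, using $\int_0^t\Sigma\rho_s\,\dif s\le\frac14$ and $\E\exp(N_t-\frac12\langle N\rangle_t)\le1$.
\end{proof}

All remaining bounds are pathwise, in terms of
\[
D:=1+\|\omega_0\|_0^2+\int_0^1\|\omega_t\|_1^2\,\dif t+\sup_{t\le1}|W_t|^2,\qquad R_0:=1+\|\omega_0\|_4.
\]
We write $\Gamma$ for any quantity of the form $\exp(CD^{2/3})$. It may change from line to line, and it absorbs constants and powers of $D$.

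\begin{lemma}\label{lem:pathwise}
The quantity $D$ stays bounded when $\|\omega_0\|_0$ and $\sup_{t\le1}|W_t|$ do. For $0<t\le1$ and $m\in\{0,\dots,5\}$,
\begin{equation}\label{eq:omega-bounds}
t^{m/2}\|\omega_t\|_m\le CD^C,\qquad\|\omega_t\|_4\le CD^CR_0,\qquad\int_0^1\|\nabla u_s\|_{L^\infty}\,\dif s\le CD^{2/3}.
\end{equation}
For $0<t\le1$ and $m\in\{4,5\}$, solutions of~\eqref{eq:linearized} satisfy
\begin{equation}\label{eq:linear-bounds}
\|\xi_t\|_2+t^{1/2}\|\xi_t\|_3+\|\zeta_t\|_m\le\Gamma R_0^2\big(\|\xi_0\|_2+\|\zeta_0\|_m+\|h\|_{L^2}\big).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1 (the nonlinearity).}
For $m\in\{0,\dots,5\}$ we claim that
\begin{equation}\label{eq:bilinear}
\|B(f,g)\|_{m-1}\le C\big(\|f\|_0\|g\|_{m+1/2}+\|f\|_{m+1/2}\|g\|_0\big).
\end{equation}
Let $\Lambda=(-\Delta)^{1/2}$, and let $\tilde f,\tilde g$ have Fourier coefficients $|\hat f|,|\hat g|$. From $\BS f\cdot\nabla g=\nabla\cdot(g\,\BS f)$ and $|j+k|^m\le C(|j|^m+|k|^m)$ we get
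\[
\|\BS f\cdot\nabla g\|_{m-1}\le C\|\Lambda^{-1}\tilde f\|_{L^4}\|\Lambda^m\tilde g\|_{L^4}+C\|\Lambda^{m-1}\tilde f\|_{L^\infty}\|\tilde g\|_{L^2}.
\]
The claim follows from $H^{1/2}\subseteq L^4$ and $H^{3/2}\subseteq L^\infty$.

\textbf{Step 2 (the vorticity).}
Testing~\eqref{eq:sns} with $v$ gives
\[
\frac12\frac{\dif}{\dif t}\|v\|_0^2+\nu\|v\|_1^2=\langle v,\nu\Delta QW-u\cdot\nabla QW\rangle_{L^2}\le C|W|\,\|v\|_0(1+\|\omega\|_0).
\]
Since $\|\omega\|_0\le\|v\|_0+C|W|$, Gr\"onwall's inequality proves the first assertion of the lemma. The display also gives $\frac{\dif}{\dif t}\|v\|_0\le C|W|(1+\|\omega\|_1)$, so $\|v\|_0+\|\omega\|_0\le CD$ on $[0,1]$. The $H^m$ energy estimate and~\eqref{eq:bilinear} then yield
\[
\frac{\dif}{\dif t}\|v\|_m^2+2\nu\|v\|_{m+1}^2\le C\|v\|_{m+1}\big(D^2+D\|v\|_{m+1/2}\big).
\]
Interpolating $\|v\|_{m+1/2}$ between $\|v\|_0$ and $\|v\|_{m+1}$ and using Young's inequality, we obtain
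\[
\frac{\dif}{\dif t}\|v\|_m^2+\nu\|v\|_{m+1}^2\le CD^C,\qquad\text{and hence}\qquad\frac{\dif}{\dif t}\sum_{m=0}^5\frac{(\nu t)^m}{m!}\|v\|_m^2\le CD^C.
\]
Integration gives the first two bounds in~\eqref{eq:omega-bounds}. For $\delta\in(0,\frac12)$,
\[
\|\nabla u_t\|_{L^\infty}\le C(\delta)\|\omega_t\|_1^{1-\delta}\|\omega_t\|_2^\delta\le C(\delta)(1+\|\omega_t\|_1)\,t^{-\delta}D^{C\delta}.
\]
By Cauchy--Schwarz the integral over $[0,1]$ is at most $C(\delta)D^{1/2+C\delta}$. A small $\delta$ gives the third bound.

\textbf{Step 3 (the linearized system).}
Normalize $\|\xi_0\|_2+\|\zeta_0\|_m+\|h\|_{L^2}=1$. Since $\|\BS\xi\|_{L^\infty}\le C\|\xi\|_0^{1/2}\|\xi\|_1^{1/2}$,
\[
\frac{\dif}{\dif t}\|\xi\|_0^2\le-2\nu\|\xi\|_1^2+C\|\omega\|_1\|\xi\|_0^{3/2}\|\xi\|_1^{1/2}+C|h|\,\|\xi\|_0\le C\|\omega\|_1^{4/3}\|\xi\|_0^2+C|h|^2.
\]
As $\int_0^1\|\omega_t\|_1^{4/3}\,\dif t\le D^{2/3}$, we have $\|\xi_t\|_0\le\Gamma$. For $j\in\{2,3\}$, the estimate~\eqref{eq:bilinear} gives
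\[
\frac{\dif}{\dif t}\|\xi\|_j^2+2\nu\|\xi\|_{j+1}^2\le C\|\xi\|_{j+1}\big(D\|\xi\|_{j+1/2}+\|\omega\|_4\|\xi\|_0+|h|\big)\le\nu\|\xi\|_{j+1}^2+\Gamma R_0^2+C|h|^2,
\]
where we interpolated as in Step 2. Integrate this for $j=2$, and then for $j=3$ with the weight $t$, to get
\[
\|\xi_t\|_2^2+t\|\xi_t\|_3^2+\int_0^1\|\xi_s\|_3^2\,\dif s\le\Gamma R_0^2.
\]
Gr\"onwall's inequality in~\eqref{eq:variation} and the third bound in~\eqref{eq:omega-bounds} now give $\|\nabla\zeta_t\|_{L^\infty}\le\Gamma R_0$. Finally, the usual $H^m$ estimate for a transport equation, which follows from the commutator inequality~\cite[Lemma~3.4]{MB02}, reads
\[
\frac{\dif}{\dif t}\|\zeta\|_m\le C\|\nabla u\|_{L^\infty}\|\zeta\|_m+C\|\omega\|_{m-1}\|\nabla\zeta\|_{L^\infty}+\|\xi\|_{m-2}.
\]
For $m\le5$ the last two terms have integral at most $\Gamma R_0^2$, and so $\|\zeta_t\|_m\le\Gamma R_0^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
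Let $\eta:=\eta_0/4$ and fix $\theta$ with $\max(e^{-\nu},\frac45)<\theta<1$. By Lemma~\ref{lem:exp} with $t=1$, the Gaussian tail of $\sup_{t\le1}|W_t|$ and Cauchy--Schwarz, $\E e^{\delta D}\le Ce^{C\delta\|\omega_0\|_0^2}$ for all small $\delta>0$. Since $\Gamma^4\le C(\delta)e^{\delta D}$, we get $\E\Gamma^4\le C(\ep)e^{\ep\|\omega_0\|_0^2}$ for every $\ep>0$. By~\eqref{eq:omega-bounds}, $V(\omega_1)\le\Gamma e^{\eta\|\omega_1\|_0^2}$. Cauchy--Schwarz and Lemma~\ref{lem:exp} with $\sigma=4\eta$ therefore give
\begin{equation}\label{eq:master}
\big(\E[\Gamma^2V(\omega_1)^2]\big)^{1/2}\le Ce^{\theta\eta\|\omega_0\|_0^2},
\end{equation}
where $C$ depends on the constant in $\Gamma$.

For (a), the bound~\eqref{eq:linear-bounds} with $m=4$ gives $1+\|J\|^2\le\Gamma R_0^4$. Apply~\eqref{eq:master} and use $R_0^4\le R_0^{5\theta}$.

For (b), condition on $\F_n$. By~\eqref{eq:omega-bounds} and~\eqref{eq:master}, the conditional expectation is at most $C(a)e^{\eta\|\omega_n\|_0^2}$. Then apply Lemma~\ref{lem:exp} with $t=n$.

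For (c), the random variables in question are bounded in $L^4(\Omega;\X)$ by~\eqref{eq:linear-bounds} and~\eqref{eq:master}. So it suffices to prove convergence for each fixed path $W$. Let $(\xi^i,\zeta^i)$ solve the $i$th linearized system with initial value $\alpha^i$ and forcing $h$. The second factor of $\X_0$ is finite dimensional, so $\zeta^i_0$ is bounded in $H^5$. By Lemma~\ref{lem:pathwise}, the triples $(\omega^i,\xi^i,\zeta^i)$ are bounded in $L^\infty(0,1;H^4\times H^2\times H^5)$, and by their equations they are equicontinuous in time with values in $L^2$. By Arzel\`a--Ascoli and interpolation they are precompact in $C([0,1];H^3\times H^1\times H^4)$. Every limit point solves~\eqref{eq:sns} and~\eqref{eq:linearized} with the limiting data, so by uniqueness the whole sequence converges to that solution. By Lemma~\ref{lem:pathwise} again, the values at $t=1$ are bounded in $H^5\times H^3\times H^5$, so they converge in $H^4\times H^2\times H^4$. That is, $V(\omega^i_1)\to V(\omega_1)$ and $J^i\alpha^i+A^ih\to J\alpha+Ah$ in $\X$.
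\end{proof}

\end{document}
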